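\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\af}{\mathfrak a}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\Kp}{\mathfrak K}
\newcommand{\xb}{\mathbf x}
\newcommand{\fb}{\mathbf f}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}
\newcommand{\ered}{e_{\mathrm{red}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

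\begin{document}

\title{The limiting Betti polynomials of powers of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For ideals $I$ of given analytic spread in a regular local ring or a polynomial ring $S$, we determine all possible sequences of limits $\lim_k\beta_i(S/I^k)/\beta_1(S/I^k)$ and all possible degrees of the Kodiyalam polynomials. In particular, the binomial lower bound conjectured by Herzog and Welker is false, already for an Artinian monomial ideal in three variables, and the Betti sequences of large powers need not be unimodal. We prove a corrected bound which needs no hypothesis on the Rees algebra and contains both main theorems of Herzog and Welker. When the fiber of the Rees algebra is a domain, we show that their conjecture holds if at most five Kodiyalam polynomials have the highest degree, and fails from six on.
\end{abstract}

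\maketitle

\section{Introduction}

Throughout, $(S,\mm,K)$ is a regular local ring of dimension $n$, or the standard graded polynomial ring in $n$ variables over a field $K$. In the second case ideals and modules are understood to be graded. Let $I\subset S$ be a proper ideal with Rees algebra $R(I)$ and analytic spread $\ell(I)=\dim R(I)/\mm R(I)$. We always assume $\ell(I)\geq 2$, which only excludes principal ideals.

By a theorem of Kodiyalam \cite{Ko}, the Betti number $\beta_i(S/I^k)$ agrees for $k\gg0$ with a polynomial $\Pp_i(I)(k)$ of degree at most $\ell(I)-1$. Following Herzog and Welker \cite{HW}, we call it the $i$th \emph{Kodiyalam polynomial}, write its coefficient of $k^{\ell(I)-1}$ as $k_i/(\ell(I)-1)!$, and put $\Kp(I)=\max\{i : k_i\neq0\}$. Thus
\[
\frac{k_i}{k_1}=\lim_{k\to\infty}\frac{\beta_i(S/I^k)}{\beta_1(S/I^k)}.
\]
We collect these numbers in the polynomial $L_I(t)=\sum_{i\geq1}k_it^{i-1}$. By \cite[Theorem 1.1]{HW} it governs the roots of the Betti polynomials of the large powers of $I$.

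Herzog and Welker proved that $\ell(I)=n$ implies $\Kp(I)=n$ \cite[Theorem 1.2]{HW}. They also proved
\begin{equation}\label{conj}
\frac{k_i}{k_1}\geq\binom{\Kp(I)-1}{i-1}\quad\text{for}\quad i=1,\ldots,\Kp(I),
\end{equation}
provided that $R(I)/\mm R(I)$ is a domain and $R(I)_{\mm R(I)}$ is Cohen--Macaulay \cite[Theorem 1.3]{HW}, and they conjectured (\ref{conj}) for all ideals \cite[Conjecture 1.4]{HW}. Later work has treated the graded Betti numbers of large powers \cite{BCH}, the degrees of the polynomials over singular rings \cite{KP}, and their dependence on the characteristic \cite{BMSW}. We know of no later result on (\ref{conj}).

Our main result describes exactly which limits occur.

\begin{Theorem}\label{main}
Let $\ell\geq2$ and $p\geq 1$ be integers and let $r_1=1,r_2,\ldots,r_p$ be rational numbers. The following conditions are equivalent:
\begin{itemize}
\item[(i)] There is an ideal $I\subset S$ with $\ell(I)=\ell$, $\Kp(I)=p$ and $k_i/k_1=r_i$ for $i=1,\ldots,p$.
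\item[(ii)] One has $\ell\leq p\leq n$, and there are $a_0,\ldots,a_{p-2}>0$ with
\[
r_1+r_2t+\cdots+r_pt^{p-1}=(1+t)(a_0+a_1t+\cdots+a_{p-2}t^{p-2}).
\]
\end{itemize}
If they hold, then $I$ can be chosen of height $\ell$ and with $\pd S/I^k=p$ for all $k\geq1$.
\end{Theorem}

Hence (\ref{conj}) fails for every admissible triple $(\ell,p,n)$ with $p\geq3$. The best possible lower bounds are $k_2/k_1>1$ and $k_i/k_1>0$ for $3\leq i\leq p$, and they can be approached simultaneously. Example \ref{explicit} is an $\mm$-primary monomial ideal in three variables with $(k_1,k_2,k_3)=(8,14,6)$. Theorem \ref{main} also gives negative answers to the questions on real roots and on log-concavity raised in \cite{HW}, see Corollary \ref{roots}.

The model for Theorem \ref{main}, and an ingredient of its proof, is the description of the Betti sequences of modules, up to a scalar, by Berkesch, Erman, Kummini and Sam \cite{BEKS}. Our task is to pass from modules to the powers of a single ideal without changing the ratios.

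The conjecture becomes true after two changes: $\Kp(I)$ is replaced by $\ell(I)$, and the multiplicity $k_1$ of the fiber by that of the reduced fiber. Let $\Pc$ be the set of primes $P\supset\mm R(I)$ with $\dim R(I)/P=\ell(I)$, and put $\ered(I)=\sum_{P\in\Pc}e(R(I)/P)$.

\begin{Theorem}\label{bound}
For every ideal $I$ and all $i\geq 1$,
\[
k_i\geq\ered(I)\binom{\ell(I)-1}{i-1}.
\]
Equality holds for all $i$ if and only if, for each $P\in\Pc$, the ring $R(I)_P$ is a complete intersection with maximal ideal $\mm R(I)_P$.
\end{Theorem}

In particular $\Kp(I)\geq\ell(I)$ always holds, and $k_i/k_1\geq\binom{\ell(I)-1}{i-1}$ whenever the fiber is reduced. Both main theorems of \cite{HW} are special cases, see Remark \ref{special}. The inequality $\Kp(I)\geq\ell(I)$ and the monotonicity found in \cite[Proposition 2.2]{HW} turn out to be the only restrictions on the degrees. Here the zero polynomial has degree $-\infty$.

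\begin{Theorem}\label{degrees}
Let $2\leq\ell\leq n$ and $d_1,\ldots,d_n\in\{-\infty,0,1,2,\ldots\}$. There is an ideal $I\subset S$ with $\ell(I)=\ell$ and $\deg\Pp_i(I)=d_i$ for $i=1,\ldots,n$ if and only if
\[
\ell-1=d_1=\cdots=d_\ell\geq d_{\ell+1}\geq\cdots\geq d_n.
\]
\end{Theorem}

One may still hope for (\ref{conj}) when the fiber is a domain, as it is for ideals generated by forms of one degree. Our last result gives the exact range of $\Kp(I)$ in which this is true.

\begin{Theorem}\label{domain}
Suppose that $R(I)/\mm R(I)$ is a domain, and let $p=\Kp(I)$.
\begin{itemize}
\item[(i)] If $p\leq5$, then $(\ref{conj})$ holds.
\item[(ii)] If $p\geq5$, then $k_i/k_1\geq2i$ for $2\leq i\leq p-2$, and $k_{p-1}/k_1\geq p-1$.
\end{itemize}
On the other hand:
\begin{itemize}
\item[(iii)] For each $p\geq6$ and each infinite field $K$ there is an ideal in $K[x_1,\ldots,x_p]$, generated by three forms of the same degree, whose fiber is a polynomial ring in three variables and for which
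\[
k_1=1,\quad k_2=4,\quad k_i=2i+1\ \ (3\leq i\leq p-2),\quad k_{p-1}=p,\quad k_p=1.
\]
This ideal violates $(\ref{conj})$.
\end{itemize}
\end{Theorem}

The bounds in (ii) are thus optimal up to an additive error of at most $1$. Remark \ref{gap} narrows this gap but does not close it. The proof of Theorem \ref{domain} rests on the syzygy theorem of Evans and Griffith \cite{EG} and on Bruns's construction of three-generated ideals \cite{Br}. We do not know whether (\ref{conj}) holds for monomial ideals generated in a single degree.

\section{The multiplicities of the Koszul homology}

Let $\xb=x_1,\ldots,x_n$ be a regular system of parameters of $S$, or the sequence of variables. Localizing at $\mm$ changes neither the Betti numbers nor the fiber, so in this section we take $S$ to be local. We write $R=R(I)$ and $\ell=\ell(I)$.

As in \cite{Ko,HW}, the starting point is that $\Pp_{j+1}(I)$ is the Hilbert polynomial of the graded $R/\mm R$-module $H_j(\xb;R)$. For $P\in\Pc$ let $h_j(P)$ be the length of $H_j(\xb;R_P)$. The associativity formula for multiplicities gives
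\begin{equation}\label{assoc}
k_{j+1}=\sum_{P\in\Pc}e(R/P)\,h_j(P).
\end{equation}
The ring $R$ is a catenary domain whose graded maximal ideal has height $n+1$. Hence $\dim R_P=n+1-\ell$ for $P\in\Pc$.

\begin{Lemma}\label{positive}
Let $p=\Kp(I)$. Then $L_I(t)=(1+t)(\rho_1+\rho_2t+\cdots+\rho_{p-1}t^{p-2})$ with positive integers $\rho_j$.
\end{Lemma}

\begin{proof}
After the flat extension $S\to S[z]_{\mm S[z]}$ we may assume that $K$ is infinite. Then $I$ has a reduction $(f_1,\ldots,f_\ell)$, and $R$ is a finite module over $A=S[y_1,\ldots,y_\ell]$, where $y_i$ acts as $f_i\in R_1$. The number $k_{j+1}$ is the rank of $H_j(\xb;R)$ over $K[y_1,\ldots,y_\ell]$.

The ring $B=A_{\mm A}$ is regular with regular system of parameters $\xb$. Therefore $k_{j+1}$ is the $j$th Betti number of the $B$-module $N=R\otimes_AB$, and $\pd N=p-1$. If $\rho_j$ is the rank of the $j$th syzygy module of $N$, then $k_{j+1}=\rho_j+\rho_{j+1}$. We have $\rho_0=0$, since $f_1y_2-f_2y_1$ annihilates $N$. For $1\leq j\leq p-1$ the $j$th syzygy module is nonzero and torsion free, so $\rho_j>0$.
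\end{proof}

The next lemma is a variant of a step in the proof of \cite[Theorem 1.3]{HW}.

\begin{Lemma}\label{presentation}
Let $P\in\Pc$ satisfy $PR_P=\mm R_P$. Then $R_P\cong B/\qq$, where $B$ is a regular local ring and $\qq$ is a prime ideal of height $\ell-1$, and $h_j(P)=\beta_j^B(B/\qq)$ for all $j$.
\end{Lemma}

\begin{proof}
Write $R$ as a quotient of a polynomial ring $A$ over $S$, and let $Q$ be the preimage of $P$. Since $A_Q$ is flat over $S$ and $A_Q/\mm A_Q$ is regular, $\xb$ extends to a regular system of parameters $\xb,z_1,\ldots,z_r$ of $A_Q$. The image of $z_i$ in $R_P$ lies in $\xb R_P$. After subtracting an element of $\xb A_Q$ from $z_i$, we may assume that this image is zero. Then $B=A_Q/(z_1,\ldots,z_r)$ has the regular system of parameters $\xb$ and maps onto $R_P$. The kernel is a prime ideal of height $n-\dim R_P=\ell-1$, and the Koszul complex on $\xb$ computes Betti numbers over $B$.
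\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
By (\ref{assoc}) the inequality is a consequence of the following claim.

\smallskip
\noindent{\sf Claim:} $h_j(P)\geq\binom{\ell-1}{j}$ for all $P\in\Pc$ and $j\geq0$.

\smallskip
\noindent$\triangleleft$ {\sf Proof of Claim:}
Completing $S$ changes neither $R/\mm R$ nor the modules $H_j(\xb;R)$, so let $S$ be complete. Then $R_P$ is an excellent domain, and its completion $T$ is reduced. Let $W$ be the residue field of $T$.

By Cohen's structure theorem there are a complete discrete valuation ring $(\Lambda,\pi\Lambda,W)$ and a local homomorphism $\Lambda\to T$ which induces the identity on $W$ and maps $\pi$ into $\xb T$. Indeed, if $W$ has positive characteristic, take a Cohen ring and note that the characteristic lies in $\mm$. Otherwise take $\Lambda=W[[\pi]]$ and send $\pi$ to $0$. Via $X_i\mapsto x_i$, the ring $T$ becomes a finite module over the regular local ring $C=\Lambda[[X_1,\ldots,X_n]]$. Since $\pi$ maps into $\xb T$,
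\[
\Tor_j^C(W,T)\cong H_j(\pi,\xb;T)\cong H_j(\xb;T)\oplus H_{j-1}(\xb;T).
\]
So $\beta_j^C(T)=h_j(P)+h_{j-1}(P)$. Moreover $\rank_CT=0$, because $\dim T=n+1-\ell<\dim C$. By induction on $j$, the $(j+1)$st differential in the minimal $C$-free resolution of $T$ has rank $h_j(P)$.

The kernel of $C\to T$ is a radical ideal of height $\ell$. Let $\pp$ be one of its minimal primes of height $\ell$. Then $T_\pp$ is a nonzero vector space over the residue field of $C_\pp$. Hence the resolution, localized at $\pp$, has a Koszul complex on $\ell$ elements as a direct summand. The $(j+1)$st differential of this Koszul complex has rank $\binom{\ell-1}{j}$. $\triangleright$

\smallskip
Suppose that equality holds for $i=1,2$. Then $h_0(P)=1$ and $h_1(P)=\ell-1$ for all $P\in\Pc$. The first equation says that $PR_P=\mm R_P$. The second says that the ideal $\qq$ of Lemma \ref{presentation} is generated by $\height\qq$ elements, so $R_P$ is a complete intersection. Conversely, under these conditions $B/\qq$ is resolved by a Koszul complex, and $h_j(P)=\binom{\ell-1}{j}$ for all $j$.
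\end{proof}

\begin{Remark}\label{special}
Theorem \ref{bound} gives $\ell\leq\Kp(I)\leq n$, which contains \cite[Theorem 1.2]{HW}. By (\ref{assoc}) and the depth sensitivity of the Koszul complex,
\[
\Kp(I)=n+1-\min_{P\in\Pc}\depth R_P.
\]
So $\Kp(I)=\ell$ precisely when $R_P$ is Cohen--Macaulay for all $P\in\Pc$. Under the hypotheses of \cite[Theorem 1.3]{HW} we therefore have $\Kp(I)=\ell$ and $\ered(I)=k_1$, and Theorem \ref{bound} reduces to that result.
\end{Remark}

\section{Ideals with prescribed limits}

For a finitely generated $S$-module $M$ we put $B_M(t)=\sum_i\beta_i(M)t^i$ and $\mu(M)=\beta_0(M)$. A homomorphism is called \emph{Tor-vanishing} if it induces the zero map on $\Tor_i^S(K,-)$ for all $i$. The following lemma is a standard tool in the theory of Golod homomorphisms, compare \cite{Le}.

\begin{Lemma}\label{deep}
For each finitely generated module $N$ and all $s\gg0$, the inclusion $\mm^sN\to N$ is Tor-vanishing.
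\end{Lemma}

\begin{proof}
Let $Z$ be the module of cycles in the Koszul complex $K(\xb;N)$. By the Artin--Rees lemma, $Z\cap\mm^sK(\xb;N)\subset\mm Z$ for $s\gg0$, and $\mm Z$ consists of boundaries.
\end{proof}

\begin{Lemma}\label{glue}
Let $U$ be an ideal and $\varphi\colon F\to U$ a minimal free cover with kernel $Z$. Let $Z\subset N\subset F$ be a submodule such that $Z\to N$ is Tor-vanishing. Then
\[
B_{\varphi(N)}=B_U+B_N-\rank F.
\]
\end{Lemma}

\begin{proof}
The exact sequence $0\to Z\to N\to\varphi(N)\to0$ gives $B_{\varphi(N)}=B_N+tB_Z$, while $B_U=\rank F+tB_Z$.
\end{proof}

We first apply this to the powers of an ideal generated by a regular sequence $\fb=f_1,\ldots,f_\ell$. The monomials $\fb^a$ with $a\in\NN^\ell$ and $|a|=e$ generate $(\fb)^e$ minimally, and all relations among them have coefficients in $(\fb)$. The Eagon--Northcott complex shows that the Betti numbers of $(\fb)^e$ depend only on $\ell$ and $e$. For a sequence of variables the formula of \cite{EK} applies, and so
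\begin{equation}\label{power}
B_{(\fb)^e}=\sum_{i=1}^{\ell}\binom{e+i-2}{i-1}(1+t)^{i-1}.
\end{equation}
Suppose that for each $a$ with $|a|=e$ we are given an ideal $J(a)\supset(\fb)$, possibly $J(a)=S$, such that $(\fb)\to J(a)$ is Tor-vanishing. Lemma \ref{glue} with $N=\bigoplus_aJ(a)$ then yields
\begin{equation}\label{sum}
B_V=B_{(\fb)^e}+\sum_{|a|=e}(B_{J(a)}-1)\quad\text{for}\quad V=\sum_{|a|=e}J(a)\,\fb^a.
\end{equation}

\begin{Proposition}\label{powers}
Let $J$ be a proper ideal with $\height J\geq\ell\geq2$. There is a regular sequence $\fb=f_1,\ldots,f_\ell$ in $J$ such that $(\fb)\to J$ is Tor-vanishing. For any such sequence the ideal
\[
I=(f_1^2)+f_1(f_2,\ldots,f_\ell)J+(f_2,\ldots,f_\ell)^2
\]
has $\height I=\ell(I)=\ell$, and for all $k\geq1$
\[
B_{I^k}=B_{(\fb)^{2k}}+c(k)(B_J-1),\quad\text{where}\quad c(k)=\sum_{i=1}^k\binom{2i+\ell-3}{\ell-2}.
\]
In particular, $L_I(t)=2^{\ell-2}\bigl(2(1+t)^{\ell-1}+B_J(t)-1\bigr)$.
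\end{Proposition}

\begin{proof}
By Lemma \ref{deep}, any (homogeneous) regular sequence of length $\ell$ in $\mm^sJ$ with $s\gg0$ has the required property.

Put $J(a)=J$ if $a_1$ is odd and $J(a)=S$ if $a_1$ is even. Then $I=\sum_{|a|=2}J(a)\fb^a$ and $J(a)J(b)\subset J(a+b)$. Every $a$ with $|a|=2k$ is a sum of $k$ vectors of size $2$, at most one of which has odd first entry. Hence $I^k=\sum_{|a|=2k}J(a)\fb^a$. Exactly $c(k)$ of these vectors $a$ have odd first entry, so (\ref{sum}) gives the formula for $B_{I^k}$.

The function $c(k)$ is a polynomial with leading term $2^{\ell-2}k^{\ell-1}/(\ell-1)!$. Together with (\ref{power}), this shows that $\mu(I^k)$ has degree $\ell-1$ in $k$, so that $\ell(I)=\ell$, and it gives $L_I$. Finally, $I$ and $(\fb)$ have the same radical.
\end{proof}

The simplest choice of $J$ already disproves (\ref{conj}).

\begin{Example}\label{explicit}
Let $S=K[x,y,z]$, $J=\mm$ and $\fb=x^2,y^2,z^2$. The inclusion $\mm^2\to\mm$ is Tor-vanishing, since $\Tor_i(K,\mm^2)$ and $\Tor_i(K,\mm)$ live in the degrees $i+2$ and $i+1$. So Proposition \ref{powers} applies to
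\[
I=(x^4,\,y^4,\,y^2z^2,\,z^4)+(x^2y^2,\,x^2z^2)(x,y,z).
\]
Here $c(k)=k(k+1)$, and for all $k\geq1$
\[
\beta_1(S/I^k)=4k^2+5k+1,\quad\beta_2(S/I^k)=7k^2+7k,\quad\beta_3(S/I^k)=3k^2+2k.
\]
Thus $\Kp(I)=3$, while $k_2/k_1=7/4<2$ and $k_3/k_1=3/4<1$.
\end{Example}

For Theorem \ref{main} we need ideals $J$ whose Betti numbers have a prescribed shape and, in addition, cancel the term $2(1+t)^{\ell-1}$ exactly. We use the following result.

\begin{Theorem}[{\cite[Theorem 1.1]{BEKS}}]\label{beks}
Let $1\leq p\leq n$ and let $a_0,\ldots,a_{p-1}$ be positive rational numbers. There is a Cohen--Macaulay $S$-module $M$ of codimension $p$ such that $B_M$ is a positive multiple of $(1+t)\sum_ia_it^i$.
\end{Theorem}

The theorem is stated in \cite{BEKS} for regular local rings. The modules constructed there are direct sums of the modules with pure resolution of Eisenbud and Schreyer \cite{ES}, which exist over every field. Hence the theorem also holds in the graded case, and after shifting the summands we may take $M$ to be generated in degree $0$.

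\begin{Proposition}\label{cyclic}
Let $2\leq p\leq n$. Let $G,H\in\ZZ[t]$ have degree at most $p-2$, and suppose that all $p-1$ coefficients of $G$ are positive. Then there are an integer $\lambda>0$ and an ideal $J$ with $\height J=\pd S/J=p$ and
\[
B_J-1=(1+t)(\lambda G+H).
\]
\end{Proposition}

\begin{proof}
Put $u=1+t$. Let $D$ be the additive group of integer polynomials of degree at most $p-2$, and call an element of $D$ \emph{positive} if all its $p-1$ coefficients are positive. For a torsion module $M$ the polynomial $B_M-\mu(M)u$ vanishes at $0$ and $-1$, so
\[
\delta(M)=\frac{B_M-\mu(M)u}{tu}\in\ZZ[t].
\]
For a nonzero proper ideal $J$ we have $B_J-1=u\,\delta(S/J)$.

Let $\Mc$ consist of $0$ and the Cohen--Macaulay modules of codimension $p$, generated in degree $0$ in the graded case. Set
\[
\Gamma=\{\delta(M)+eu^{p-2} : M\in\Mc,\ e\in\ZZ,\ e\geq\mu(M)\}\subset D,\qquad\delta_0=\frac{u^{p-1}-1}{t}\in D.
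\]
Taking direct sums shows that $\Gamma$ is closed under addition.

\smallskip
\noindent{\sf Claim 1:} For each $\gamma\in\Gamma$ there is an ideal $J$ with $\height J=\pd S/J=p$ and $\delta(S/J)=\delta_0+\gamma$.

\smallskip
\noindent$\triangleleft$ {\sf Proof of Claim 1:}
Let $\gamma=\delta(M)+eu^{p-2}$, and write $M=S^\mu/\Omega$ with $\mu=\mu(M)\leq e$. Choose $s\geq1$ such that $\mm^s\Omega\to\Omega$ is Tor-vanishing. Choose a regular sequence $g_1,\ldots,g_p$ in $\mm^s\Ann M$, consisting of forms of equal degree in the graded case, and put
\[
U=(g_1,g_2)^{e+1}+(g_3,\ldots,g_p).
\]
The minimal free resolution of $S/U$ is the tensor product of a Hilbert--Burch complex and a Koszul complex, and its matrices have entries in $(g_1,\ldots,g_p)$. In particular $B_{S/U}=u^p+etu^{p-1}$, that is, $\delta(S/U)=\delta_0+eu^{p-2}$.

Write the minimal free cover of $U$ as $\varphi\colon F=S^\mu\oplus F'\to U$, where the basis of $S^\mu$ maps to $\mu$ of the $e+2$ generators $g_1^ig_2^{e+1-i}$. In the graded case these have equal degree, so that $N=\Omega\oplus F'$ is a graded submodule of $F$. We have
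\[
\ker\varphi\subset(g_1,\ldots,g_p)F\subset\mm^sN,
\]
and $\mm^sN\to N$ is Tor-vanishing. Let $J=\varphi(N)$. Lemma \ref{glue} gives $B_J=B_U+B_\Omega-\mu$. Since $B_\Omega-\mu=u\,\delta(M)$, we get $\delta(S/J)=\delta(S/U)+\delta(M)=\delta_0+\gamma$. In particular $\pd S/J\leq p$. Since $J\supset(\Ann M)U$, we also have $\height J\geq p$. $\triangleright$

\smallskip
\noindent{\sf Claim 2:} If $G'\in D$ is positive, then $\nu G'\in\Gamma$ for some integer $\nu\geq1$.

\smallskip
\noindent$\triangleleft$ {\sf Proof of Claim 2:}
Choose an integer $c\geq1$ such that $cG'-u^{p-2}$ is positive. By Theorem \ref{beks} there is a nonzero $M\in\Mc$ with $B_M=\mu(M)\,u\,\bigl(1+t(cG'-u^{p-2})\bigr)$. Then $\delta(M)+\mu(M)u^{p-2}=c\,\mu(M)G'$. $\triangleright$

\smallskip
\noindent{\sf Claim 3:} $\Gamma$ generates the group $D$.

\smallskip
\noindent$\triangleleft$ {\sf Proof of Claim 3:}
The group generated by $\Gamma$ contains $u^{p-2}$, and hence $\delta(M)$ for all $M\in\Mc$. For $1\leq j\leq p$ let $M_j=S/\bigl((x_1,\ldots,x_j)^2+(x_{j+1},\ldots,x_p)\bigr)\in\Mc$. By (\ref{power}),
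\[
B_{M_j}=u^{p-j}\Bigl(1+t\sum_{i=1}^jiu^{i-1}\Bigr)=ju^p-\sum_{i=p-j+1}^{p-1}u^i.
\]
Therefore
\[
\delta(M_{j+1})-\delta(M_j)=\frac{u^p-u^{p-j}}{tu}=u^{p-j-1}+\cdots+u^{p-2}\quad\text{for}\quad j=1,\ldots,p-1.
\]
These polynomials form a basis of $D$. $\triangleright$

\smallskip
By Claim 3 we can write $H-\delta_0=\gamma_1-\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma$. Choose an integer $c\geq1$ such that $cG-\gamma_2$ is positive. By Claim 2, $\nu(cG-\gamma_2)\in\Gamma$ for some $\nu\geq1$. Then
\[
\gamma=\gamma_1+(\nu-1)\gamma_2+\nu(cG-\gamma_2)=\nu cG+H-\delta_0
\]
belongs to $\Gamma$. Claim 1 for this $\gamma$ gives the assertion with $\lambda=\nu c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (i) implies (ii) by Theorem \ref{bound} and Lemma \ref{positive}.

Assume (ii), and let $G\in\ZZ[t]$ be a positive multiple of $\sum_ia_it^i$. Since $\ell\leq p$, we may apply Proposition \ref{cyclic} with $H=-2(1+t)^{\ell-2}$. We obtain an ideal $J$ with $\height J=\pd S/J=p$ and
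\[
2(1+t)^{\ell-1}+B_J-1=\lambda(1+t)G.
\]
The ideal $I$ attached to $J$ in Proposition \ref{powers} has $\height I=\ell(I)=\ell$ and $L_I=2^{\ell-2}\lambda(1+t)G$. This proves (i). The formula for $B_{I^k}$ shows that $\pd S/I^k=p$ for all $k\geq1$.
\end{proof}

To prescribe the degrees, we insert a chain of ideals in (\ref{sum}) instead of a single one.

\begin{proof}[Proof of Theorem \ref{degrees}]
By \cite[Proposition 2.2]{HW} the degrees decrease weakly, starting from $\ell-1$. With Theorem \ref{bound} this shows that the conditions are necessary.

Conversely, put $p_j=\max\{i : d_i\geq j-1\}$ for $j=1,\ldots,\ell$. Then $\ell\leq p_j\leq n$. The ideals
\[
J_j=(x_1,\ldots,x_{\ell-1})+x_\ell^{\ell-j}(x_\ell,\ldots,x_{p_j})
\]
have height at least $\ell$ and satisfy $J_1\subset\cdots\subset J_\ell$. Modulo $x_1,\ldots,x_{\ell-1}$ the ideal $J_j$ is isomorphic to $(x_\ell,\ldots,x_{p_j})$, so $\pd S/J_j=p_j$. Choose a regular sequence $\fb=f_1,\ldots,f_\ell$ in $\mm^sJ_1$, with $s$ so large that all inclusions $(\fb)\to J_j$ are Tor-vanishing. For $a\in\NN^\ell$ with $|a|$ a positive multiple of $4$, put
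\[
J(a)=\begin{cases}
S&\text{if $a_\ell$ is even,}\\
J_\ell&\text{if $a_\ell$ is odd and $a_\ell\geq3$,}\\
J_j&\text{if $a_\ell=1$ and $j=\max\{i<\ell : a_i>0\}$,}
\end{cases}
\]
and let $I=\sum_{|a|=4}J(a)\fb^a$.

Since the $J_j$ increase, $J(a)J(b)\subset J(a+b)$. Moreover, each $a$ with $|a|=4k$ is a sum of $k$ vectors of size $4$, of which the first, $a'$, has $J(a')=J(a)$ and the others have even last entry. Indeed, take $a'_\ell$ even in the first case, $a'_\ell=3$ in the second, and $a'_\ell=1$, $a'_j>0$ in the third. Hence $I^k=\sum_{|a|=4k}J(a)\fb^a$, and (\ref{sum}) gives
\[
B_{I^k}=B_{(\fb)^{4k}}+\sum_{j=1}^\ell c_j(k)(B_{J_j}-1).
\]
Here $c_j(k)=\binom{4k+j-3}{j-1}$ for $j<\ell$, and $c_\ell(k)=\sum_{i=1}^{2k-1}\binom{2i+\ell-3}{\ell-2}$. So $c_j$ is a polynomial of degree $j-1$ with positive leading coefficient, for all $j$.

For $i\leq\ell$ we get $\deg\Pp_i(I)=\ell-1$ from (\ref{power}), and in particular $\ell(I)=\ell$. For $i>\ell$ we get $\deg\Pp_i(I)=\sup\{j-1 : p_j\geq i\}=d_i$.
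\end{proof}

In all examples known to Herzog and Welker, $L_I$ has only real roots and the Betti sequences of large powers are log-concave; see the end of Sections 1 and 3 of \cite{HW}. Neither property holds in general.

\begin{Corollary}\label{roots}
For $n\geq4$ there is an $\mm$-primary ideal $I\subset S$ such that $L_I$ has a non-real root and the sequence $\beta_0(S/I^k),\ldots,\beta_n(S/I^k)$ is not log-concave for any large $k$. For $n\geq5$ one can arrange that this sequence is not unimodal for any large $k$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{main} with $\ell=p=n$. For $n=4$ take $(a_0,a_1,a_2)=(1,1,4)$. Then $(r_1,\ldots,r_4)=(1,2,5,4)$ and $r_2^2<r_1r_3$. For $n\geq5$ take $a_1=a_2=1/2$ and all other $a_i$ equal to $1$. Then $r_2>r_3<r_4$. These strict inequalities pass to the Betti numbers of $S/I^k$ for $k\gg0$. In both cases the coefficients of $L_I$ are not log-concave, so $L_I$ has a non-real root by Newton's inequalities.
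\end{proof}

\section{Ideals whose fiber is a domain}

A module $M$ over a regular ring \emph{satisfies} $(S_j)$ if $\depth M_\pp\geq\min\{j,\height\pp\}$ for all primes $\pp$. A $j$th syzygy module satisfies $(S_j)$. The \emph{syzygy theorem} says that over a regular local ring a non-free finitely generated module satisfying $(S_j)$ has rank at least $j$. It was proved in \cite{EG} for rings containing a field, and it holds in general by \cite{Ho} and \cite{An}.

\begin{proof}[Proof of Theorem \ref{domain} {\rm(i)} and {\rm(ii)}]
By (\ref{assoc}) and Lemma \ref{presentation}, the numbers $b_j=k_{j+1}/k_1$ are the Betti numbers of $B/\qq$, where $B$ is regular local and $\qq$ is prime of height $c=\ell(I)-1$. Put $q=\pd B/\qq=p-1$.

If $q=c$, then $b_j\geq\binom qj$ by Theorem \ref{bound}. This gives (i). It also gives (ii), since $\binom qj\geq\binom q2\geq2q-2$ for $q\geq4$ and $2\leq j\leq q-2$.

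Now let $q>c$. Then $\qq$ is not a complete intersection, so $c\geq2$ and $b_1\geq c+1$. Let $\Omega_j$ be the $j$th syzygy module of $B/\qq$ and $\rho_j$ its rank, so that $b_j=\rho_j+\rho_{j+1}$. We have $\rho_q\geq1$, and the syzygy theorem gives $\rho_j\geq j$ for $1\leq j<q$.

\smallskip
\noindent{\sf Claim:} $\rho_j\geq j+1$ for $2\leq j<q$, except possibly when $j=c-1\geq3$.

\smallskip
\noindent$\triangleleft$ {\sf Proof of Claim:}
Let $j\geq c$. If a prime $\pp$ does not contain $\qq$ properly, then $(\Omega_j)_\pp$ is free. If it does, then $\depth(B/\qq)_\pp\geq1$, and hence $\depth(\Omega_j)_\pp\geq\min\{j+1,\height\pp\}$. So $\Omega_j$ satisfies $(S_{j+1})$, and the syzygy theorem applies. For $2\leq j\leq c-2$, localization at $\qq$ gives $\rho_j\geq\binom{c-1}{j-1}\geq c-1\geq j+1$. For $j=2=c-1$ we have $\rho_2=b_1-1\geq3$. $\triangleright$

\smallskip
Hence $b_1=1+\rho_2\geq4$, $b_j\geq2j+2$ for $2\leq j\leq q-2$, $b_{q-1}\geq q$ and $b_q\geq1$. This proves (ii). For $q=3$ and $q=4$ these inequalities imply $b_j\geq\binom qj$ for all $j$, which proves (i).
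\end{proof}

For part (iii) let $S=K[x_1,\ldots,x_p]$ with $K$ infinite. We use the following standard dimension count. Let $C$ be a graded module of rank $r$ generated in degrees $\leq d$. On the open subset of $\mathbb P^{p-1}$ where the sheaf of $C(d)$ is locally free, $C_d$ maps onto every fiber. So on this open set a general element of $C_d$ vanishes in codimension at least $r$. If $r=2$, then three general elements fail to span the fiber in codimension at least $2$, and vanish simultaneously in codimension at least $6$.

The next lemma is a graded form of Bruns's construction \cite{Br}. We include the proof because the ranks have to be exact.

\begin{Lemma}\label{ranktwo}
For $p\geq4$ there is a graded $S$-module $E$ of rank $2$ which satisfies $(S_2)$, has no nonzero free summand, and has the Betti numbers $5,7,\ldots,2p-3,p,1$.
\end{Lemma}

\begin{proof}
We construct non-free graded modules $E_{p-1},\ldots,E_2$ such that $E_j$ has rank $j$ and satisfies $(S_j)$, together with exact sequences
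\begin{equation}\label{step}
0\to E_{j+1}\to F_j\to E_j\to0,\qquad 2\leq j\leq p-2,
\end{equation}
with $F_j$ free. Let $E_{p-1}$ be the cokernel of the map $S(-1)\to S^p$ given by the variables.

Given $E_{j+1}$, homogeneous generators of its dual define an embedding in a graded free module $F$. The embedding splits at all primes where $E_{j+1}$ is free, in particular at those of height at most $j+1$. By the depth lemma the cokernel $C$ satisfies $(S_j)$. Adding a free summand to $F$ and $C$, we may assume $\rank C\geq j$.

Suppose that $\rank C>j$. Let $d$ be the largest degree of a basis element of $F$, and let $v\in F$ be a general element of degree $d$. Then $v$ is part of a basis of $F$. By the dimension count, its image is part of a basis of $C_\pp$ whenever $\height\pp\leq j$. Using the depth lemma at the other primes, we see that $C/Sv$ satisfies $(S_j)$. It has smaller rank than $C$, and the kernel of $F/Sv\to C/Sv$ is still $E_{j+1}$. Repeating this step we reach (\ref{step}), and $E_j$ is non-free because $E_{j+1}$ is.

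By the syzygy theorem no $E_j$ has a nonzero free summand. Hence $E_{j+1}\subset\mm F_j$, and the sequences (\ref{step}) splice to a minimal resolution of $E=E_2$, with $\rank F_j=2j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain} {\rm(iii)}]
Let $E$ be as in Lemma \ref{ranktwo}. The double dual of $\bigwedge^2E$ is free of rank one. This gives a homogeneous alternating form $\langle\ ,\ \rangle\colon E\times E\to S$, which is perfect wherever $E$ is free. Its values lie in $\mm$, since $E$ has no free summand. Let $d$ be the largest degree of a minimal generator of $E$, and let $s_1,s_2,s_3\in E$ be general elements of degree $d$. In particular $s_1\notin\mm E$. The forms
\[
g_1=\langle s_2,s_3\rangle,\qquad g_2=\langle s_3,s_1\rangle,\qquad g_3=\langle s_1,s_2\rangle
\]
are nonzero of the same degree, and $\sum_ig_is_i=0$ because $E$ is torsion free of rank $2$. Let $I=(g_1,g_2,g_3)$.

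Put $A=S[y_1,y_2,y_3]$ and write $R(I)=A/\qq$, where $y_i$ maps to $g_i\in R(I)_1$. Then $\qq$ is prime of height $2$. Let $s=\sum_iy_is_i\in E\otimes_SA$ and $\af=\langle s,E\otimes_SA\rangle$. Then $\af\subset\qq$.

\smallskip
\noindent{\sf Claim:} $\qq=\af\cong(E\otimes_SA)/As$.

\smallskip
\noindent$\triangleleft$ {\sf Proof of Claim:}
Over the open subset of $\operatorname{Spec}S$ where $E$ is free and generated by the $s_i$, the scheme defined by $\af$ is the total space of the line bundle $\ker(S^3\to E)$. It is integral of codimension $2$ in $\operatorname{Spec}A$. The locus where $E$ is free and the $s_i$ span a line in the fiber has codimension at least $2$, and over each of its points $\af$ imposes one linear condition on the $y_i$. The rest of $\operatorname{Spec}S$ has codimension at least $3$, by $(S_2)$ and the dimension count. It follows that $\qq$ is the only prime of height at most $2$ containing $\af$, and that $\af A_\qq=\qq A_\qq$.

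The kernel of $\langle s,-\rangle\colon E\otimes_SA\to\af$ is torsion free of rank one and contains $As$. It agrees with $As$ at all primes of height one, because there $E\otimes_SA$ is free and $s$ is part of a basis. Since $A$ is normal, the kernel is $As$.

Let $\pp\subset A$ be a prime of height at least $3$. The module $E\otimes_SA$ satisfies $(S_2)$, so the exact sequence $0\to A\to E\otimes_SA\to\af\to0$ gives $\depth\af_\pp\geq2$. Hence $\pp$ is not associated to $A/\af$. Thus $\af$ is $\qq$-primary, and therefore $\af=\qq$. $\triangleright$

\smallskip
Since $\af\subset\mm A$, the fiber of $R(I)$ is $K[y_1,y_2,y_3]$. Let $B=A_{\mm A}$. By (\ref{assoc}) we have $k_{j+1}=\beta_j^B(B/\af B)$. The $B$-module $E\otimes_SB$ has the same Betti numbers as $E$, and $s$ is a minimal generator of it because $s_1\notin\mm E$. So $\af B\cong(E\otimes_SB)/Bs$ has the Betti numbers of $E$, with $\beta_0$ lowered by one. Therefore
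\[
(k_1,\ldots,k_p)=(1,4,7,9,\ldots,2p-3,p,1).
\]
In particular $\Kp(I)=p$, and $k_2/k_1=4<p-1$.
\end{proof}

\begin{Remark}\label{gap}
Let the fiber be a domain and $p=\Kp(I)\geq6$. Then the values in Theorem \ref{domain}(iii) are themselves lower bounds, with one possible exception: we have $k_i/k_1\geq2i+1$ for $3\leq i\leq p-2$ unless $i=\ell(I)-1\geq4$.

To see this, use the notation of the proof of (ii) and put $j=i-1$. If $q=c$, then $b_j\geq\binom q2\geq2q-1\geq 2j+3$. If $q>c$, the Claim gives $b_j\geq2j+3$ unless $c\geq4$ and $j\in\{c-2,c-1\}$. For $j=c-2$ it suffices to have $\rho_{c-2}\geq c$. This follows from $\rho_2=b_1-1$ if $c=4$, and from $\rho_{c-2}\geq\binom{c-1}{2}$ if $c\geq5$.

We do not know whether the value $k_i/k_1=2i$ occurs at the exceptional index.
\end{Remark}

\end{document}
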